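\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newenvironment{Proof}{\noindent{\bf Proof.}\ }{\hfill$\blacksquare$\bigskip}

\newcommand{\eps}{\varepsilon}
\newcommand{\rmax}{r_{\rm max}}
\newcommand{\U}{\mathcal{U}_{n,m,k}}
\newcommand{\asat}{\alpha_{\rm sat}}
\newcommand{\Po}{\operatorname{Po}}
\newcommand{\B}{\mathcal{B}}
\renewcommand{\Pr}{\operatorname{Pr}}

\title{The diameter of the solution space of random satisfiable\\
$k$-CNF formulas at every density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Choose a formula uniformly among the satisfiable $k$-CNF formulas with $n$
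variables and $\alpha n$ clauses. Its diameter is the largest Hamming distance
between two of its satisfying assignments. Feige, Flaxman and Vilenchik showed
that the diameter is typically at most $50k2^{-k}n$ once
$\alpha\ge(1+0.99^k)2^k\ln2$. We determine, for large $k$, exactly where and how
the diameter drops. The drop does not occur at the satisfiability threshold, and
it has no sharp threshold at all. The probability of a small diameter converges
to a continuous function $s(\alpha)$, which increases strictly from $0$ to $1$
across a window that begins at the satisfiability threshold and has width
$(\frac12\ln^22+o_k(1))k^22^{-k}$. A small diameter equals
$(\frac12+o_k(1))e^{-k\alpha/(2^k-1)}n$, and otherwise the diameter is at least
$(\frac12-o_k(1))n$. Inside the window, the number of clusters of satisfying
assignments converges to the Sibuya distribution with parameter $s(\alpha)$.
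\end{abstract}

\section{Introduction}

A random $k$-CNF formula with $n$ variables and $m$ clauses stops being
satisfiable when its \emph{density} $m/n$ crosses a constant $\asat=\asat(k)$.
This was proved by Ding, Sly and Sun \cite{DSS} for large $k$ and by Carenini
\cite{Carenini} for all $k\ge3$. We shall use two facts about this threshold.
First, at a fixed density below $\asat$ the formula is satisfiable
whp,\footnote{With high probability, that is, with probability tending to $1$ as
$n\to\infty$ with $k$ fixed.} and at a fixed density above $\asat$, whp every
assignment violates $\Omega(n)$ clauses (\cite[Theorem 1.1]{Pan26},
\cite[Theorem 1.1]{AV}). Second, $\asat=2^k\ln2-\frac12(1+\ln2)+o_k(1)$
\cite{COP}.

Satisfiable formulas exist at every density, and one may ask what a typical one
looks like. Let $\U$ be the uniform distribution over the satisfiable $k$-CNF
formulas with $n$ variables and $m$ clauses. We call a satisfying assignment a
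\emph{solution}, and write $\rmax(F)$ for the largest Hamming distance between
two solutions of $F$.

We first recall the earlier results. Somewhat below the threshold the solutions
form many distant clusters, and $\rmax$ is at least about $n/2$
\cite{MMoZ,ART}. When the density is a sufficiently large constant, a formula
from $\U$ has a single small cluster \cite{CKV}. The closest work to ours is that
of Feige, Flaxman and Vilenchik \cite{FFV}. They proved that whp
$\rmax\le50k2^{-k}n$ if $k\ge20$ and $m/n\ge(1+0.99^k)2^k\ln2$, and asked whether
the diameter remains small down to the satisfiability threshold. The recent works
\cite{AV,Pan26,HLY} on the threshold and on condensation concern the
unconditioned distribution. Above $\asat$ that distribution gives the support of
$\U$ an exponentially small mass.

\medskip\noindent Our main result covers every density.

\begin{theorem}\label{thm:main}
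For every sufficiently large $k$ there are a density
\[
\alpha_1=\asat+\Big(\frac{\ln^22}{2}\,k^2+O(k)\Big)2^{-k}
\]
and a continuous function $s(\alpha)$, equal to $0$ for $\alpha\le\asat$,
strictly increasing on $[\asat,\alpha_1]$ and equal to $1$ for
$\alpha\ge\alpha_1$, such that the following holds. If $m/n\to\alpha\in(0,\infty)$
and $F$ is drawn from $\U$, then
\[
\Pr\Big[\rmax(F)\ge\big(\tfrac12-2^{1-k/2}\big)n\Big]\longrightarrow1-s(\alpha).
\]
If moreover $\alpha>\asat$, then
\[
\Pr\Big[\rmax(F)=\big(\tfrac12\pm\delta_k\big)e^{-k\alpha/(2^k-1)}n\Big]
\longrightarrow s(\alpha),
\]
where $\delta_k$ depends only on $k$ and tends to $0$ as $k\to\infty$. On
$[\asat,\alpha_1]$ we have $s(\alpha)=(\alpha-\asat)/(\alpha_1-\asat)+O(1/k)$.
\end{theorem}

The function $s$ is characterized exactly by equations
\eqref{eq:SP}--\eqref{eq:alpha} below. We point out some consequences.

\begin{enumerate}
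\item The diameter is small whp if and only if $\alpha\ge\alpha_1$. Since
$\alpha_1>\asat$, the question of \cite{FFV} has a negative answer, though only
by an exponentially small margin.
\item The width of the window does not shrink with $n$. At each density inside
it, a positive fraction of the satisfiable formulas have diameter about
$2^{-k-1}n$, and a positive fraction have diameter about $n/2$.
\item The bound $50k2^{-k}n$ is replaced by the correct value, including the
leading constant.
\end{enumerate}

Much of this picture holds in the whole range $k\ge20$ considered in \cite{FFV}.

\begin{theorem}\label{thm:twenty}
Let $k\ge20$ and $m/n\to\alpha\ge2^k\ln2-2$. Whp the solutions of a formula from
$\U$ split into clusters of diameter at most $8\cdot2^{-k}n$, and solutions in
different clusters are at distance $(\frac12\pm2^{1-k/2})n$. Let $N$ be the
number of clusters. Then $\Pr[N=1]$ converges to a continuous function
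$s=s(\alpha)$, which vanishes exactly when $\alpha\le\asat$ and equals $1$ when
$\alpha\ge2^k\ln2+3$. For $\alpha>\asat$ and every $j\ge1$,
\[
\Pr[N=j]\longrightarrow c_j:=(-1)^{j+1}\binom sj .
\]
\end{theorem}

The law $(c_j)$ is the Sibuya distribution \cite{Sibuya}, whose generating
function is $1-(1-y)^s$. We prove the monotonicity of $s$ only for large $k$, and
we make no claim about the diameter for $k<20$.

\subsection{Techniques}

The comparison with the planted distribution from \cite{FFV} gives the clusters
(Section~\ref{sec:planted}), but it is much too crude to see the window. We
therefore study $\U$ directly. A new clause makes a formula unsatisfiable exactly
when all its literals lie in the \emph{backbone}, the set of literals that are
false in every solution. The backbone is large when there is one cluster, and at
most about half as large otherwise. So a sharp threshold for the diameter would
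create a corner in the exponential rate of the probability of satisfiability. In
Section~\ref{sec:stable} we show that there is no corner, and that the size of
the backbone has a limiting law.

The main observation is that attaching a small tree of clauses to a random
satisfiable formula gives another random formula. Hence, in the limit and given
the densities of small trees, the solution set keeps its law when we attach a
tree and condition on satisfiability. A long path acts as one long clause, and
many long clauses delete clusters independently of each other. Invariance under
such deletions forces the Sibuya law (Section~\ref{sec:twenty}). For large $k$ a
contraction argument then identifies the joint law of the clusters
(Section~\ref{sec:window}), and Theorem~\ref{thm:main} follows
(Section~\ref{sec:main}).

Several ingredients are adapted from the theory of spin glasses. Our variational
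formula follows the scheme of Aizenman, Sims and Starr \cite{ASS}, in the spirit
of Panchenko's exchangeable limits \cite{Pan13}. Its upper bound is the
interpolation of \cite{FL,PT}. Bayati, Gamarnik and Tetali \cite{BGT} already
used interpolation to show that the exponential rate exists. Our invariance is a
hard-constraint analogue of stochastic stability \cite{AC} and quasi-stationarity
\cite{RA}, and the contraction is modeled on high-temperature cavity arguments
\cite{Tal}. The final equations are a tilted form of Survey Propagation, whose
large-$k$ expansion at $s=0$ appears in \cite{MMZ}. Tilted cavity equations were
proposed non-rigorously by Rivoire \cite{Rivoire}, and the single-cluster phase
of $\U$ was studied with the replica method in \cite{AMZ}.

\section{Clusters via the planted distribution}\label{sec:planted}

Throughout, $\eps=2^{-k}$ and $m/n\to\alpha$. Let $F_{n,m}$ be a list of $m$
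independent clauses, each a uniform ordered $k$-tuple of literals on distinct
variables, and let $p(n,m)$ be the probability that it is satisfiable. Clearly
\begin{equation}\label{eq:ratios}
p(n,m)\ge(1-\eps)\,p(n,m-1),\qquad p(n,m)\ge(1-k/n)^m\,p(n-1,m).
\end{equation}
By the first inequality, the probability of a repeated clause is
$O(m^2/n^k)=o(1)$ even given satisfiability. So we may take $\U$ to be the law of
$F_{n,m}$ given that it is satisfiable.

The planted distribution is uniform over the pairs $(\sigma,F)$ in which $\sigma$
is a solution of $F$. If $Z$ counts the solutions of $F_{n,m}$, then a planted
formula has $W=E[Z^2]/E[Z]$ solutions on average, and $E[Z\mid Z\ge1]\le W$ by
Cauchy--Schwarz. Hence, as in \cite[Section 2]{FFV}, every set $Q$ of pairs
satisfies
\begin{equation}\label{eq:transfer}
\Pr_{\U}[(\sigma,F)\in Q\text{ for some solution }\sigma]\le
W\cdot\Pr_{\rm planted}[Q].
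\end{equation}

\begin{proposition}\label{prop:clusters}
Let $k\ge20$ and $\alpha\ge2^k\ln2-2$. Whp the solutions split into clusters such
that all but at most $8\eps n$ variables are constant on each cluster, and
solutions in different clusters are at distance $(\frac12\pm2\sqrt\eps)n$. If
$\alpha\ge2^k\ln2+3$, then whp there is one cluster.
\end{proposition}

\begin{Proof}
We use the standard closed-set argument (compare \cite{ACO,HLY}). A set $S$ of
variables is \emph{closed} for a solution $\sigma$ if every clause whose only
true literal has its variable in $S$ contains a second variable of $S$. The set
on which $\sigma$ differs from another solution is closed, and a union of closed
sets is closed.

In the planted model the expected numbers of solutions at distance $yn$ from
$\sigma$, and of closed sets of size $yn$, are at most $e^{n\psi(y)+o(n)}$ and
$e^{n\tilde\psi(y)+o(n)}$, where
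\[
\psi(y)=H(y)-\alpha\eps\big(1-(1-y)^k\big)\ \le\
\tilde\psi(y)=H(y)-\alpha\eps\,ky(1-y)^{k-1}
\]
and $H$ is the entropy in natural logarithms. We have $\alpha\eps\ge\ln2-2\eps$,
$H(y)\le y\ln(e/y)$ and $H(\frac12-t)\le\ln2-2t^2$. These give the following
bounds.
\begin{itemize}
\item For $y\le k^{-2}$ we get $\tilde\psi(y)\le y(1.7+\ln(\eps/y))$. This is at
most $2.02\eps$, and at most $-3\eps$ if $y\ge8\eps$.
\item For $k^{-2}\le y\le1/k$ we have $1-(1-y)^k\ge0.63ky$, so
$\psi(y)\le y(1+2\ln k-0.43k)\le-k^{-2}$.
\item For $1/k\le y\le0.15$ we get $\psi(y)\le H(0.15)-0.43\le-0.007$.
\item For $y=\frac12-t\ge0.15$ we get $\psi(y)\le2\eps-2t^2+(\frac12+t)^k\ln2$.
On each of the intervals $[\frac1{8k},0.02]$, $[0.02,0.2]$ and $[0.2,0.35]$ this
is below $-3\eps$: use the left endpoint in the square and the right endpoint in
the power. For $t\le\frac1{8k}$ it is at most $2.9\eps-2t^2$.
\end{itemize}
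Thus $W\le e^{2.9\eps n+o(n)}$. By \eqref{eq:transfer}, whp every distance
between solutions is below $8\eps n$ or within $2\sqrt\eps\,n$ of $n/2$, and no
solution has a closed set of size in $[8\eps n,16\eps n]$. The first property
defines the clusters. Now fix $\sigma$ and unite, one at a time, the sets on
which it differs from the other members of its cluster. By the second property
the union never reaches size $8\eps n$.

If $\alpha\eps\ge\ln2+3\eps$, then $\psi(\frac12-t)\le-2.1\eps$ for
$|t|\le2\sqrt\eps$, and so $W\le e^{2.02\eps n+o(n)}$. Then \eqref{eq:transfer}
excludes the distances near $n/2$ as well.
\end{Proof}

For a set of assignments, let $x$ be the fraction of the $2n$ literals that are
false under all of them. We write $x(F)$ for the set of all solutions. In the
situation of Proposition~\ref{prop:clusters},
\begin{equation}\label{eq:xbounds}
x(\text{one cluster})\ge\tfrac12-4\eps,\qquad
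x(\text{a union of $j$ clusters})\le\tfrac1{2j}+2\sqrt\eps .
\end{equation}
For the second bound, add up one $\pm1$ vector from each cluster. The squared
length of the sum is at least $2xnj^2$ and at most $jn+4\sqrt\eps\,nj^2$. In
particular $x(F)\ge0.49$ if $N=1$, and $x(F)\le0.26$ otherwise.

\section{Relating the uniform distribution to stable random sets}
\label{sec:stable}

In this section $k\ge3$ and $\alpha>0$ are arbitrary. We view the solutions of
$F$ through an infinite sequence $\ell_1,\ell_2,\dots$ of independent uniform
literals, by setting
\[
K_F=\{(\sigma(\ell_i))_{i\ge1}:\sigma\text{ is a solution of }F\}
\subseteq\Omega:=\{0,1\}^{\mathbb N}.
\]
The nonempty closed subsets of $\Omega$ form a compact metrizable space, in which
a sequence converges if each finite projection is eventually constant. A
\emph{random set} is a random element $K$ of this space whose law is invariant
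under permutations of the coordinates.

A \emph{constraint} is a set $A\subseteq\Omega$ that depends on finitely many
coordinates. An \emph{$r$-clause} is the constraint that at least one of $r$
given coordinates is $1$. \emph{Constraints that appear together are always
placed on disjoint sets of coordinates.} We write $K|A$ for $K\cap A$ with the
coordinates of $A$ deleted, and $\theta(A)=\Pr[K\cap A\ne\emptyset]$. By
inclusion--exclusion the numbers $\theta(A)$ determine the law of $K$.

A coordinate is \emph{frozen} in a set if it is constant on that set. Let $x(K)$
be the density of the coordinates frozen to $0$, let $\rho$ be its law, and put
$\theta_r=1-E[x(K)^r]$. We use de Finetti's theorem freely in the following form.
Suppose the coordinates not used so far carry exchangeable labels, such as
``frozen to $0$ in $K\cap A$''. Then, given all quantities that are symmetric in
these coordinates, the labels are independent with their empirical law. For
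example, every $r$-clause $C$ satisfies
\begin{equation}\label{eq:kill}
\theta(A)-\theta(A\cap C)=E[x(K\cap A)^r;\,K\cap A\ne\emptyset].
\end{equation}

\begin{definition}
A \emph{gadget} $g$ consists of $a=a_g$ inner variables and $c=c_g$ clauses of
length $k$ whose incidence graph is a tree. The clause positions that hold no
inner variable are \emph{slots}. Placing distinct coordinates in the slots gives
a constraint $A_g$, namely that the inner variables can be set so as to satisfy
the $c$ clauses. A random set is \emph{stable} if
$\theta(A_g\cap A)=\theta(A_g)\theta(A)$ for every gadget $g$ and every
constraint $A$.
\end{definition}

A single clause is a gadget, with $a=0$. So are an isolated variable $g_0$
($a=1$, $c=0$) and a variable $g_1$ that occurs once ($a=c=1$). For these two,
$A_g=\Omega$. A path of $j+1$ clauses, in which consecutive clauses share an
inner variable with opposite signs, gives a $(k+j(k-2))$-clause. Let
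$R=\{k+j(k-2):j\ge0\}$.

\begin{lemma}\label{lem:allr}
Let $K$ be stable and let $B$ be an intersection of clauses of any lengths
$r_1,\dots,r_d\ge1$. Then $\theta(B)=\prod_i\theta_{r_i}$, and $K|B$, given that
it is nonempty, has the law of $K$.
\end{lemma}

\begin{Proof}
Let $\rho_A$ be the law of $x(K\cap A)$ restricted to the event
$K\cap A\ne\emptyset$. The measures $\rho_A$ and $\theta(A)\rho$ have the same
mass. By \eqref{eq:kill} and stability they have the same $r$-th moment for
$r\in R$. Polynomials in $x^{k-2}$ are dense in $C[0,1]$, so the measures are
equal. Now \eqref{eq:kill} gives $\theta(A\cap C)=\theta_r\theta(A)$ for every
$r\ge1$.
\end{Proof}

Next we describe the addition of a variable. Given $\beta>0$, let $A^0$ and $A^1$
be intersections of independent $\Po(k\beta/2)$ numbers of $(k-1)$-clauses. Let
$K^\star$ consist of the points $(i,\omega)$ with $i\in\{0,1\}$ and
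$\omega\in K\cap A^i$, with the coordinates of $A^0$ and $A^1$ deleted. Put
$\Theta=\Pr[K^\star\ne\emptyset]$. The \emph{cavity equation} is the statement
that $K^\star$, given that it is nonempty, has the law of $K$. Define
\[
\B_\alpha(K,\beta)=\ln\Theta+(k-1)\beta(1-\theta_k)+\beta-\alpha
+\alpha\ln\frac\alpha\beta,\qquad
\varphi(\alpha)=\inf_{K\text{ stable},\ \beta>0}\B_\alpha(K,\beta).
\]

A \emph{copy} of $g$ in a formula is a list of $a$ distinct variables and $c$
distinct clauses such that these variables occur in the positions and with the
signs prescribed by $g$, and nowhere else. Let $X_g$ be the number of copies, and
let $X_g^{(j)}$ be the number of ordered $j$-tuples of disjoint copies. Each
variable or clause belongs to $O_g(1)$ copies. So $X_g=O_g(n)$, one more clause
changes $X_g$ by $O_g(1)$, and $(X_g-O_g(j))_+^j\le X_g^{(j)}\le X_g^j$.

Let $F+j\cdot g$ denote $F$ together with $j$ new copies of $g$, whose slots hold
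random literals of $F$ (on distinct variables within each clause). Let
$\kappa_g=\alpha^c2^{-(a+c-1)}e^{-k\alpha a}$. For every $\phi\ge0$ that is
invariant under relabeling variables and clauses, and for $j/n$ small,
\begin{equation}\label{eq:count}
E\big[X_g^{(j)}\phi(F_{n,m})\big]
=(\kappa_gn)^je^{O(j^2/n)+o(j)}\,E\big[\phi(F_{n-aj,m-cj}+j\cdot g)\big].
\end{equation}
Indeed, there are $(n)_{aj}(m)_{cj}$ choices for the lists, each of the
$(a+c-1)j$ prescribed occurrences has probability about $1/(2n)$, and all other
positions must avoid the $aj$ inner variables.

Put $\xi_g=X_g/(\kappa_gn)$ and $\xi=(\xi_g)_g$, and abbreviate $\xi_{g_i}$ to
$\xi_i$. By \eqref{eq:ratios} and compactness, every sequence with $m/n\to\alpha$
has a subsequence along which all the finite measures
\[
\mu_{a,c}=\lim\ \frac{\Pr[F_{n-a,m-c}\text{ is satisfiable and its }
(K_F,\xi)\in\cdot\,]}{p(n,m)}\qquad(a,c\ge0)
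\]
exist as weak limits. A \emph{limit at density $\alpha$} is the conditional law
of $K$ given $\xi$ under such a $\mu_{0,0}$. We consider only values of $\xi$ in
the support of its law, and discard null sets of values as needed. Limits are
invariant under flipping coordinates as well as permuting them, so they have
$x(K)\le\frac12$.

\begin{proposition}\label{prop:limits}
Every limit is stable and satisfies the cavity equation with
$\beta=\alpha/\theta_k$. Moreover
\begin{equation}\label{eq:xi}
\xi_0=e^{-k(\beta-\alpha)}/\Theta,\qquad
\xi_g=\xi_0^{a_g}\theta_k^{-c_g}\theta(A_g),\qquad
\B_\alpha(K,\beta)=-\ln\xi_0+\alpha\ln\theta_k .
\end{equation}
\end{proposition}

\begin{Proof}
Let $P_g$ map $(K,\xi)$ to $(K|A_g,\xi)$, discarding empty outcomes. Attaching a
gadget changes each coordinate of $\xi$ by $o(1)$. The literals in its slots are
within $o(1)$ of independent uniform literals in total variation. Hence
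\eqref{eq:count} with $j=1$ gives
\begin{equation}\label{eq:gadget}
\xi_g\,\mu_{a,c}=\mu_{a+a_g,\,c+c_g}P_g .
\end{equation}
Let $S_d$ be the operation $K\mapsto K^\star$, given that $A^0$ and $A^1$ have
$d$ clauses in total. Removing the variable of $\ell_1$ together with its clauses
gives
\begin{equation}\label{eq:star}
\mu_{0,0}=\sum_{d\ge0}\Pr[\Po(k\alpha)=d]\ \mu_{1,d}S_d .
\end{equation}
Here the limit passes through the sum, since by \eqref{eq:ratios} the $d$-th term
has mass at most $C^{d+1}/d!$ uniformly in $n$.

By \eqref{eq:gadget} for $g_0$ we have $\mu_{a,c}=\xi_0^a\mu_{0,c}$. So
\eqref{eq:star} shows that $\{\xi_0=0\}$ is null for $\mu_{0,0}$. It is then null
for every $\mu_{a,c}$, because a random clause preserves satisfiability with
probability at least $1-\eps$. By \eqref{eq:gadget} for $g_1$ we have
$\xi_1\mu_{a,c}=\xi_0\mu_{a,c+1}$. Therefore, with $\tau=\xi_1/\xi_0$,
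\begin{equation}\label{eq:muac}
\mu_{a,c}=\xi_0^a\tau^c\mu_{0,0}.
\end{equation}
Substitute this in \eqref{eq:gadget} and condition on $\xi$. The single clause
has $\xi_g=1$, which gives $\tau=1/\theta_k$. A general gadget gives stability
and the formula for $\xi_g$. Finally,
$\tau^d\Pr[\Po(k\alpha)=d]=e^{k(\beta-\alpha)}\Pr[\Po(k\beta)=d]$, so
\eqref{eq:star} becomes the cavity equation and the formula for $\xi_0$. The last
identity follows from $\beta(1-\theta_k)=\beta-\alpha$.
\end{Proof}

We need an upper bound on the probability of satisfiability that also allows long
clauses. Fix $r\in R$ and $\gamma\ge0$. Define $\Theta_\gamma$ like $\Theta$,
after adding $\Po(r\gamma/2)$ clauses of length $r-1$ to each of $A^0$ and $A^1$.

\begin{lemma}\label{lem:interp}
Let $K$ be stable. A formula with $\Po(\beta n)$ clauses of length $k$ and
$\Po(\gamma n)$ clauses of length $r$, all made of independent uniform literals,
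is satisfiable with probability at most $e^{n\Phi(\gamma)}$, where
\[
\Phi(\gamma)=\ln\Theta_\gamma+(k-1)\beta(1-\theta_k)+(r-1)\gamma(1-\theta_r).
\]
\end{lemma}

\begin{Proof}
For $t\in[0,1]$ we impose the following on $(\sigma,\omega)\in\{0,1\}^n\times K$:
\begin{itemize}
\item $\Po(t\beta n)$ clauses of $k$ random literals of $\sigma$;
\item $\Po((1-t)k\beta n)$ clauses of one random literal of $\sigma$ and $k-1$
unused coordinates of $\omega$;
\item $\Po(t(k-1)\beta n)$ clauses of $k$ unused coordinates of $\omega$;
\end{itemize}
and the same three families with $(r,\gamma)$ in place of $(k,\beta)$. Let $P(t)$
be the probability that this system has a solution. Let $y$ be the fraction of
the literals of $\sigma$, and $x$ the density of the coordinates of $\omega$,
that vanish in all its solutions. Then
\[
P'(t)=-nE\big[\beta(y^k-kyx^{k-1}+(k-1)x^k)+\gamma(y^r-ryx^{r-1}+(r-1)x^r);\
\text{solvable}\big],
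\]
which is at most $0$ by convexity. At $t=0$ each of the $n$ variables imposes on
$\omega$ the constraint of a gadget, namely a star of paths. So
$P(0)=\Theta_\gamma^n$. By Lemma~\ref{lem:allr}, $P(1)$ is the probability in
question times $\exp(-n(k-1)\beta(1-\theta_k)-n(r-1)\gamma(1-\theta_r))$.
\end{Proof}

Let $I(u,v)=v-u+u\ln(u/v)$, so that $\Pr[\Po(v)=u]=e^{-I(u,v)+o(n)}$ for
$u=O(n)$. Requiring distinct variables within each clause costs a constant
factor. So if $g$ is the path that gives an $r$-clause, and $n',m',j=O(n)$ with
$n'\ge n/2$, then
\begin{equation}\label{eq:upper}
\ln\Pr[F_{n',m'}+j\cdot g\text{ is satisfiable}]
\le n'\Phi(\gamma)+I(m',\beta n')+I(j,\gamma n')+o(n).
\end{equation}

\begin{proposition}\label{prop:conv}
Let $m/n\to\alpha$.
\begin{enumerate}
\item[(i)] $n^{-1}\ln p(n,m)\to\varphi(\alpha)$.
\item[(ii)] The function $\varphi$ is differentiable. Every limit has
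$\ln\theta_k=\varphi'(\alpha)$ and $\B_\alpha(K,\beta)=\varphi(\alpha)$.
\item[(iii)] All limits at density $\alpha$ have the same $\rho=\rho_\alpha$.
Under $\U$, $x(F)$ converges in law to $\rho_\alpha$, and $\rho_\alpha$ is weakly
continuous in $\alpha$.
\end{enumerate}
\end{proposition}

\begin{Proof}
(i) The upper bound is \eqref{eq:upper} with $j=\gamma=0$. With \eqref{eq:ratios}
it shows that $\varphi$ is finite. The function $\varphi(\alpha)-\alpha\ln\alpha$
is an infimum of affine functions, so it is concave and continuous. Suppose that
$\alpha=c/a$ and $(n,m)=(ta,tc)$ with integers $a,c,t$. By \eqref{eq:muac} and
\eqref{eq:xi}, each limit point of $p(n-a,m-c)/p(n,m)$ as $t\to\infty$ has the
form $E[e^{-a\B_\alpha}]\le e^{-a\varphi(\alpha)}$. Multiplying over $t$ gives the
lower bound along this sequence. The general case follows by approaching $\alpha$
from above by rationals, using \eqref{eq:ratios} and monotonicity in $m$.

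(ii) Fix a limit. Let $g$ be $g_0$, $g_1$ or a path, and let $t>0$ be the value
of $\xi_g$ in this limit. For $\delta>0$, the event $|\xi_g(F)-t|<\delta$ has
$\U$-probability bounded below along the subsequence. Put
$j=\lfloor\delta n\rfloor$. Then \eqref{eq:count}, with $\phi$ the indicator of
satisfiability, gives
\begin{equation}\label{eq:down}
\Pr[F_{n-aj,m-cj}+j\cdot g\text{ is satisfiable}]
\ge p(n,m)\,t^je^{-O(\delta^2n)-o(n)}.
\end{equation}
Now let $g=g_c$ with $c\in\{0,1\}$, so that attaching $g$ does not affect
satisfiability. Apply \eqref{eq:count} at $(n+j,m+cj)$, with $\phi$ the indicator
that the formula is satisfiable and has $X_g\le(t+C\delta)\kappa_gn$. For a
suitable constant $C$ we get
\begin{equation}\label{eq:up}
p(n+j,m+cj)\ge p(n,m)\,t^{-j}e^{-O(\delta^2n)-o(n)}.
\end{equation}
Let $h(\delta)=(1+\delta)\varphi\big(\frac{\alpha+c\delta}{1+\delta}\big)$. By
(i), \eqref{eq:down} and \eqref{eq:up}, we have
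$h(\delta)\ge h(0)-\delta\ln t-O(\delta^2)$ for $\delta$ of either sign. Since $h$
is a concave function plus a smooth one, $h'(0)$ exists and equals $-\ln t$. The
case $c=0$ shows that $\varphi$ is differentiable at $\alpha$, with
$\varphi-\alpha\varphi'=-\ln\xi_0$. The case $c=1$ then gives
$\varphi'=\ln\theta_k$. By \eqref{eq:xi}, $\B_\alpha(K,\beta)=\varphi(\alpha)$.

(iii) Let $g$ be the path that gives an $r$-clause, with $t$ as above. Let $K$ be
any other limit at density $\alpha$, possibly along another subsequence. In this
paragraph $\beta,\Theta,\theta_r,\xi_g$ refer to $K$. Adding an $(r-1)$-clause to
$A^0$ or $A^1$ intersects $K^\star$ with an $r$-clause that contains the new
coordinate or its negation. So the cavity equation gives
$\frac{d}{d\gamma}\ln\Theta_\gamma=-r(1-\theta_r)$ at $\gamma=0$, and hence
$\Phi'(0)=-(1-\theta_r)$. Take $\gamma=\delta/\theta_r$ in \eqref{eq:upper} and
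expand in $\delta$, using $\Phi(0)+\beta-\alpha=-\ln\xi_0$. The logarithm of the
left side of \eqref{eq:down}, divided by $n$, is asymptotically at most
\[
\B_\alpha(K,\beta)+\delta(a\ln\xi_0-c\ln\theta_k+\ln\theta_r)+o(\delta)
=\varphi(\alpha)+\delta\ln\xi_g+o(\delta).
\]
Thus $t\le\xi_g$, and by symmetry $t=\xi_g$.

By (ii) and \eqref{eq:xi}, all limits therefore share $\theta_r$ for $r\in R$,
and these moments determine $\rho$. Since $E[x(F)^r]$ is the probability that
$K_F$ misses an $r$-clause, $x(F)$ converges in law to $\rho_\alpha$. This holds
for every sequence with $m/n\to\alpha$, so a diagonal argument gives continuity.
\end{Proof}

\section{Proof of Theorem \ref{thm:twenty}}\label{sec:twenty}

Let $k\ge20$ and $\alpha\ge2^k\ln2-2$, and put $s=s(\alpha)=\rho_\alpha[0.4,1]$.
By \eqref{eq:xbounds}, $\rho_\alpha$ has no mass in $(0.26,0.49)$. So
Propositions~\ref{prop:clusters} and~\ref{prop:conv} show that $\Pr[N=1]\to s$,
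that $s$ is continuous, and that $s=1$ for $\alpha\ge2^k\ln2+3$. It remains to
find the zeros of $s$ and the law of $N$. From now on $K$ is a limit at density
$\alpha$.

\begin{lemma}\label{lem:ineq}
Let $\mathcal E$ be a property of nonempty closed sets that is unaffected by
permuting or deleting finitely many coordinates. Then
$E[x(K);K\in\mathcal E]\le\Pr[K\in\mathcal E,\ K\cap A^1=\emptyset]$.
\end{lemma}

\begin{Proof}
The left side is the probability that $K\in\mathcal E$ and the first coordinate
is frozen to $0$. By the cavity equation it equals
$\Theta^{-1}\Pr[K|A^0\in\mathcal E,\ K\cap A^1=\emptyset]$. Weaken the second
condition to $(K|A^0)\cap A^1=\emptyset$, apply Lemma~\ref{lem:allr} to $K|A^0$,
and use $E[\theta(A^0)]\le\Theta$.
\end{Proof}

If $\alpha\le\asat$, then $\varphi$ vanishes on $(0,\alpha]$. So $\theta_k=1$ by
Proposition~\ref{prop:conv}(ii), and $s=0$. Conversely, suppose that $s=0$. Then
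$\beta<2^k$ and $x\le0.26$, and Lemma~\ref{lem:ineq} gives
\[
E[x]\le1-e^{-\frac{k\beta}2E[x^{k-1}]}\le k2^{k-1}0.26^{k-2}E[x]\le\tfrac12E[x].
\]
Hence $x=0$, $\Theta=1$, $\beta=\alpha$ and $\varphi(\alpha)=0$. Above $\asat$
the least number of violated clauses is whp linear in $n$, so $\varphi<0$ there
by Azuma's inequality. Thus $s=0$ exactly when $\alpha\le\asat$. In the rest of
this section $s>0$.

\begin{lemma}\label{lem:tight}
The number of clusters is bounded in probability.
\end{lemma}

\begin{Proof}
Add $\Po(t)$ random clauses of length $r$ to $F$, where $t=0.3^{-r}$. By
Lemma~\ref{lem:allr}, the probability that $F$ stays satisfiable tends to
$\exp(-tE[x^r])\le\exp(-s(4/3)^r)$. A given solution survives with probability
$\pi=\exp(-t2^{-r})$. Two solutions from different clusters both survive with
probability at most $\pi^2\exp(0.26^rt)\le e\pi^2$. By the second moment method, a
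formula with at least $1/\pi$ clusters stays satisfiable with probability at
least $1/4$. So $\limsup\Pr[N\ge1/\pi]\le4\exp(-s(4/3)^r)$, and $r$ is arbitrary.
\end{Proof}

We may therefore pass to the limit jointly with $N$ and with the images of the
clusters in $\Omega$, taken in random order. This writes
$K=K_1\cup\dots\cup K_N$. We call the sets $K_a$ \emph{pieces}. They satisfy
\eqref{eq:xbounds}, and by flip invariance the same holds for the coordinates
frozen to $1$. So two pieces are frozen to opposite values on a set of density at
least $0.49$. Consequently $K$ determines its pieces: two points lie in the same
piece exactly when they differ on a set of upper density below $1/4$. The pieces
of $K|B$ and of $K^\star$ are the nonempty sets $K_a|B$ and $K_a^\star$.

\begin{proposition}\label{prop:cube}
Almost surely every piece is a subcube of $\Omega$.
\end{proposition}

\begin{Proof}
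We measure how many coordinates of a piece become frozen under a constraint $A$.
For an intersection of clauses $B$ (possibly $B=\Omega$), let
\[
D(A,B)=E\sum_a\mathbf 1\{\emptyset\ne K\cap A\cap B\subseteq K_a\}
\big(x(K_a\cap A)-x(K_a)\big),
\]
and let $\Delta=\sup_BD(\{\omega_1=1\},B)/\theta(B)$. Then $\Delta\le1$, and we
claim that $\Delta=0$.

First let $A=C$ be a $(k-1)$-clause. On the event in the indicator, some
coordinate $i$ of $C$ has $\emptyset\ne K\cap\{\omega_i=1\}\cap B\subseteq K_a$,
and $x(K_a\cap C)\le x(K_a\cap\{\omega_i=1\})$. The increment due to $C$ vanishes
if one of its other $k-2$ coordinates is frozen to $1$ in $K_a$. Hence
\[
D(C,B)\le\chi\Delta\,\theta(B),\qquad\text{where }
\chi=(k-1)(\tfrac12+4\eps)^{k-2}.
\]
Next let $A=C_1\cap\dots\cap C_d$. Telescope the increment, and in the $i$-th
term apply Lemma~\ref{lem:allr} to $K|(C_1\cap\dots\cap C_{i-1})$. This gives
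\[
D(A,B)=\sum_{i=1}^d\theta_{k-1}^{\,i-1}D(C_i,\ C_{i+1}\cap\dots\cap C_d\cap B)
\le d\,\theta_{k-1}^{\,d-1}\chi\Delta\,\theta(B).
\]
Averaging over $d$ and using $E[\theta(A^1)]\le\Theta$, we get
$E[D(A^1,B)]\le\frac{k\beta}2\Theta\chi\Delta\,\theta(B)$.

Finally, the cavity equation gives
\[
\Theta D(\{\omega_1=1\},B)=E\sum_a
\mathbf 1\{\emptyset\ne K\cap A^1\cap B\subseteq K_a\}
\big(x(K_a\cap A^1)-x(K_a\cap(A^0\cup A^1))\big).
\]
The last difference is at most $x(K_a\cap A^1)-x(K_a)$, and it vanishes unless
$K_a$ meets $A^0$. For that, no clause of $A^0$ may be frozen entirely to $0$ in
$K_a$. This has conditional probability at most
$\exp(-\frac{k\beta}2(\frac12-4\eps)^{k-1})$. With $\lambda=k\beta\eps\ge0.69k$ we
conclude that $\Delta\le3k\lambda e^{-0.99\lambda}\Delta\le\Delta/2$. So
$\Delta=0$.

Take $B=\Omega$. When $N=1$, fixing an unfrozen coordinate does not change $x$.
By symmetry it then almost surely freezes no other coordinate. By
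Lemma~\ref{lem:allr} and flip invariance, the same holds for $K|B$, simultaneously
for all cylinders $B$ such that $K|B$ has one piece. Every piece $K_a$ equals
$K\cap B$ for a cylinder $B$ on coordinates frozen in $K_a$. So we can fix
unfrozen coordinates of $K_a$ one after another, to any values, without freezing
any others. Since $K_a$ is closed, it is a subcube.
\end{Proof}

Let $b\ge0.49$ be the largest point in the support of $\rho_\alpha$. Every piece
has the form $K\cap B$ for a cylinder $B$, so $x(K_a)\le b$ by
Lemma~\ref{lem:allr}. Let $0<b'<b$. A subcube with $x\le b'$ meets the
intersection of $\Po(b'^{-r})$ clauses of length $r$ with probability at least
$1/e$. But $K$ meets it with probability $\exp(-b'^{-r}E[x^r])$, which tends to
$0$ as $r\to\infty$. Hence \emph{every piece has $x(K_a)=b$}, and
$b^{-r}E[x^r]\to s$.

Now impose $\Po(b^{-r}\ln(1/\pi))$ clauses of length $r$, where $0<\pi<1$. Each
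piece survives with probability $\pi$. The probability that a single clause kills
two pieces tends to $0$ as $r\to\infty$, since $0.26<b$. So in the limit the
pieces survive independently. If $N_A$ is the number of pieces that meet a
constraint $A$, then Lemma~\ref{lem:allr} gives
\begin{equation}\label{eq:thin}
E\big[1-(1-\pi)^{N_A}\big]=\pi^s\,\theta(A).
\end{equation}
For $A=\Omega$ this says that $E[y^N]=1-(1-y)^s$. This holds for every limit, so
Theorem~\ref{thm:twenty} is proved.\hfill$\blacksquare$

\section{Inside the window}\label{sec:window}

In this section $k$ is large and $0<s<1$. Thus $|\beta-2^k\ln2|\le4$. From here
on $O(\cdot)$ and $o(\cdot)$ refer to $k\to\infty$, uniformly in $\alpha$. We
first show that the pieces are independent samples from a product measure, and
then we analyze the equations for that measure.

Identify subcubes with words $\zeta\in\{0,1,*\}^{\mathbb N}$. Keep each piece
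independently with probability $\pi$. By \eqref{eq:thin}, something is kept with
probability $\pi^s$, and the union of the kept pieces then has the law of $K$.
Let $L_i$ be the law of the randomly ordered pieces given $N=i$, and let
$L_{i,j}$ be its marginal on the first $j$ pieces. Then
\[
\pi^{s-j}c_jL_j=\sum_{i\ge j}c_i\binom ij(1-\pi)^{i-j}L_{i,j}.
\]
Comparing powers of $1-\pi$ gives $L_{i,j}=L_j$. By de Finetti's theorem,
$K=\zeta^1\cup\dots\cup\zeta^N$, where $\zeta^1,\zeta^2,\dots$ are independent
samples from a random measure $G$, and $N$ is independent of all of these. The
law of $G$ is invariant under permutations and flips of the coordinates.

Given $G,A^0,A^1$, let $\bar z=G(\zeta^\star\ne\emptyset)$, and let $G^\star$ be
the law of $\zeta^\star$ given that it is nonempty. Then $K^\star$ has $j$ pieces
with probability $\bar z^sc_j$, and these are independent samples from $G^\star$.
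So the cavity equation becomes
\begin{equation}\label{eq:cavG}
\Theta\,E[\phi(G)]=E[\bar z^s\phi(G^\star)]\qquad\text{for all measurable }
\phi\ge0 .
\end{equation}

Let $Q_j$ be the essential supremum of $x(\zeta^1\cup\dots\cup\zeta^j)$. This
sequence is nonincreasing and $Q_1=b$. By \eqref{eq:xbounds},
$Q_2\le\frac14+2\sqrt\eps$ and $Q_3\le0.2$.

\begin{lemma}\label{lem:tail}
$Q_j\le2^{k+1}/(j+1)$ for all $j\ge1$.
\end{lemma}

\begin{Proof}
If a clause kills $d$ out of $l$ pieces, then $1/(l+1)$ is multiplied by
$\frac{l+1}{l+1-d}=\sum_{i=0}^l\binom di/\binom li$. The $i$-th term is the
fraction of the $i$-sets of pieces that are killed. So for a $(k-1)$-clause and
$l\le j$, the conditional expectation of this factor is at most
$1+\sum_{i=1}^jQ_i^{k-1}$. Lemma~\ref{lem:ineq}, with
$\mathcal E=\{N=j,\ x>t\}$ and $t\uparrow Q_j$, now gives
\[
Q_j\le\frac1{j+1}\exp\Big(\frac{k\beta}2\sum_{i=1}^jQ_i^{k-1}\Big).
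\]
By induction, $Q_i\le Q_{i-1}\le2^{k+1}/i$ for $2\le i\le j$. The terms with
$i\ge3$ therefore add up to at most
$\sum_i\min(0.2,2^{k+1}/i)^{k-1}=O(0.4^k)$. So the exponent is at most
$k\ln2+o(1)$, uniformly in $j$, which completes the induction.
\end{Proof}

Call a random variable $\eta\in[0,1]$, or its law, \emph{tame} if
$E(\eta-\frac12)^2\le7\sqrt\eps$ and its moments satisfy $q_j\le6\cdot2^k/j$ for
all $j$. For fixed $j$ we then have $q_j=2^{-j}+O(\eps^{1/4})$. For fixed $i\ge1$
and $c\ge0$ it follows that
\begin{equation}\label{eq:tame}
\sum_{j\ge i}j^cq_j^{k-2}=O(\eps^i).
\end{equation}
Indeed, for $j\ge J$ the $j$-th term is at most
$j^{-2}(6\cdot2^k)^{c+2}q_J^{k-c-4}$, which is negligible if $J$ is a large
constant.

Suppose that the coordinates of $\zeta$ are independent, and that $\zeta_i=0$
with probability $\eta_i$. A clause $C$ kills $\zeta$ with probability
$u_C=\prod_{i\in C}\eta_i$. Put
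\begin{equation}\label{eq:zT}
\Pi_i=\prod_{C\text{ in }A^i}(1-u_C),\qquad z=\Pi_0+\Pi_1-\Pi_0\Pi_1,\qquad
T=\frac{\Pi_0(1-\Pi_1)}z .
\end{equation}
Then $z$ is the probability that $\zeta^\star\ne\emptyset$, and $T$ is the
conditional probability that the new coordinate is frozen to $0$.

\begin{proposition}\label{prop:product}
Almost surely $G$ is a product measure. The numbers $\eta_i=G(\zeta_i=0)$ are
independent with a common tame law $\nu$. With $v=\eta_1\cdots\eta_k$,
\begin{gather}
\int\phi\,d\nu=\frac{E[z^s\phi(T)]}{E[z^s]}\quad\text{for all bounded }\phi,
\label{eq:SP}\\
\Sigma:=\frac{E[z^s\ln z]}{E[z^s]}-(k-1)\beta E[(1-v)^s\ln(1-v)]=0,
\label{eq:Sigma}\\
\alpha=\beta E[(1-v)^s].\label{eq:alpha}
\end{gather}
\end{proposition}

\begin{Proof}
\emph{Step 1: $G$ is a mixture of product measures.} Let $\mathcal T$ be the tail
$\sigma$-field of $\{0,1,*\}^{\mathbb N}$, and sample $\zeta$ from $G$. By
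symmetry, the reverse martingale $G(\zeta_1=c\mid\zeta_i,\,i\ge t)$ has the same
second moment for all $t\ge2$, so it is constant in $t$. The same holds for every
coordinate. Thus the coordinates are independent under $G(\cdot\mid\mathcal T)$.
Put $\eta_i(\zeta)=G(\zeta_i=0\mid\mathcal T)$.

The empirical law of $(\eta_i(\zeta))_i$ has mean $b$, by the law of large
numbers. We claim that its $j$-th moment is at most $Q_j$. This is true for the
numbers $G(\zeta_i=0\mid\zeta_1,\dots,\zeta_t)$, because their $j$-th empirical
moment is the mean of $x(\zeta^1\cup\dots\cup\zeta^j)$ over samples from a measure
absolutely continuous with respect to $G$. By symmetry and martingale
convergence, these numbers approach $\eta_i(\zeta)$ in $L^1$ as $t\to\infty$,
uniformly in $i>t$. The claim follows.

\emph{Step 2: the mixture is trivial.} Take three independent samples
$\zeta,\zeta',\zeta''$ from $G$, and mark the corresponding quantities in
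\eqref{eq:zT} by primes. Let $\Delta=E(\eta_1-\eta_1')^2$. By Bayes' rule,
$G^\star$ has density $z/\bar z$ with respect to $G$ on $\mathcal T$, and given
$\mathcal T$ its first coordinate is $0$ with probability $T$. So
\eqref{eq:cavG} and Jensen's inequality give
\begin{equation}\label{eq:contr}
\Theta\Delta=E[\bar z^{s-2}zz'(T-T')^2]
\le E\big[(\Pi_0'')^{s-2}(\Pi_0+\Pi_1)(\Pi_0'+\Pi_1')(T-T')^2\big].
\end{equation}
Condition on the empirical law of the triples $(\eta_i,\eta_i',\eta_i'')$, which
makes them independent. Let $d$ be the conditional mean of $(\eta_1-\eta_1')^2$,
so that $E[d]=\Delta$. By Step 1 and Lemma~\ref{lem:tail},
$\hat\eta_i=\max(\eta_i,\eta_i',\eta_i'')$ is tame. For a clause, let $\hat u$ be
the product of its $k-1$ values $\hat\eta_i$, and let $\hat u_l\ge\hat u$ be the
same product without the $l$-th factor.

The weight on the right of \eqref{eq:contr} is a sum of four terms. Each term is
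a product, over the clauses of $A^0$ and $A^1$, of factors
$w=(1-u)^e(1-u')^{e'}(1-u'')^{e''}$. Here $e,e'\in\{0,1\}$ and $e''\in\{0,s-2\}$
depend only on the side, and the six exponents add up to $s$. Let
$\lambda_1=\frac{k\beta}2b^{k-1}$. By \eqref{eq:tame},
$\frac{k\beta}2E[w-1]=-(e+e'+e'')\lambda_1+o(1)$. So each term has expectation
$e^{-s\lambda_1+o(1)}$. Also
$\Theta\ge\exp(-\frac{k\beta}2E[x^{k-1}])=e^{-s\lambda_1+o(1)}$. Reweighting by
one term leaves the clauses Poisson, and multiplies their intensity by $w$.

Both partial derivatives of $T$ with respect to $\ln\Pi_0$ and $\ln\Pi_1$ are at
most $1$ in absolute value. So $|T-T'|\le|D_0|+|D_1|$, where $D_i$ is the sum of
$\delta=\ln\frac{1-u'}{1-u}$ over the clauses of $A^i$. We have
$E[u-u']=b^{k-1}-b^{k-1}=0$ and $|u-u'|\le\sum_l|\eta_l-\eta_l'|\hat u_l$.
Moreover
\[
w\delta-(u-u')=O\Big(\frac{|u-u'|\,\hat u}{(1-\hat u)^3}\Big),\qquad
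w\delta^2\le\frac{(u-u')^2}{(1-\hat u)^4}.
\]
Now $\hat u_l$ is independent of $\eta_l-\eta_l'$, and
$E[\hat u_l^2(1-\hat u_l)^{-4}]=O(\eps^2)$ by \eqref{eq:tame}. After reweighting,
$D_i$ therefore has mean $\frac{k\beta}2E[w\delta]=O(k^2\eps\sqrt d)$ and variance
$\frac{k\beta}2E[w\delta^2]=O(k^3\eps d)$. Thus \eqref{eq:contr} gives
$\Delta=O(k^3\eps)\Delta$, so $\Delta=0$. By flip invariance the same holds for
the value $1$. Hence $G$ is a product measure.

\emph{Step 3: the equations.} Given their empirical law $\nu$, which is tame, the
$\eta_i$ are independent. Let $q_j$ be the moments of $\nu$, and let
$\vartheta_r=1-\sum_jc_jq_j^r$ be the conditional mean of
$(1-\eta_1\cdots\eta_r)^s$. Lemma~\ref{lem:allr}, applied to one and to two
$r$-clauses, gives $E[\vartheta_r]=\theta_r$ and $E[\vartheta_r^2]=\theta_r^2$. So
almost surely $\sum_jc_j\delta_{q_j}=\rho_\alpha$. This determines the
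nonincreasing sequence $(q_j)$, so $\nu$ is not random. Now \eqref{eq:SP} follows
from \eqref{eq:cavG}, and \eqref{eq:alpha} is the relation $\beta=\alpha/\theta_k$.

For $t\in(0,1)$, let $K(t)$ consist of a Sibuya$(t)$ number of points, sampled
from the product measure $G_0$ on $\Omega$ with $G_0(\omega_i=0)=\eta_i$. For this
random set $\theta(A)=E[G_0(A)^t]$, so it is stable. Up to terms that do not
depend on $t$, $\B_\alpha(K(t),\beta)$ equals
\[
\Psi(t)=\ln E[z^t]+(k-1)\beta\big(1-E[(1-v)^t]\big).
\]
Moreover $\B_\alpha(K(s),\beta)=\B_\alpha(K,\beta)=\varphi(\alpha)$. So $s$
minimizes $\Psi$, and $\Sigma=\Psi'(s)=0$.
\end{Proof}

For $s\in(0,1)$, call $(\beta,\nu)$ an \emph{$s$-solution} if
$|\beta-2^k\ln2|\le4$, the law $\nu$ is tame, and \eqref{eq:SP} and
\eqref{eq:Sigma} hold. Let $\Lambda$ be the intensity of the Poisson process of
the numbers $u_C$ on one side. Its moments are
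$\lambda_j=\frac{k\beta}2q_j^{k-1}$. By tameness $\lambda_1=k\ln2+o(1)$, and
$\lambda_j=O(k\eps^{j-1})$ for fixed $j$. For fixed real $\gamma$,
\eqref{eq:tame} gives
\begin{equation}\label{eq:mom}
\ln E[\Pi_i^\gamma]=\sum_{j\ge1}(-1)^j\binom\gamma j\lambda_j
=-\gamma\lambda_1+O(k\eps).
\end{equation}
By \eqref{eq:SP} and the symmetry between the two sides,
\begin{equation}\label{eq:f}
f:=1-2q_1=E[z^{s-1}\Pi_0\Pi_1]/E[z^s].
\end{equation}

\begin{proposition}\label{prop:expand}
Every $s$-solution has $f=(\frac12+o(1))\eps$, and the density \eqref{eq:alpha}
is
\[
\alpha=2^k\ln2-\frac{1+\ln2}2+
\Big(\frac{\ln^22}2\,s-\frac{\ln2+2\ln^22}8\Big)k^2\eps+O(k\eps).
\]
\end{proposition}

\begin{Proof}
Put $W_i=e^{\lambda_1}\Pi_i$ and $Y=\frac12(W_0+W_1)-1$, so that
\[
z=2e^{-\lambda_1}\big(1+Y-\tfrac12e^{-\lambda_1}W_0W_1\big)\ge e^{-\lambda_1}(1+Y).
\]
By \eqref{eq:mom}, all fixed positive and negative moments of $W_i$ are bounded.
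The variable $\ln W_i$ has mean $O(k\eps)$, and its $j$-th cumulant is
$O(k\eps^{j-1})$ for $j\ge2$. So $W_i-1$ is $O(\sqrt{k\eps})$ in every fixed
$L^p$. These facts bound all the Taylor remainders below.

First, \eqref{eq:f} gives $f=\frac12e^{-\lambda_1}(1+O(\sqrt{k\eps}))$, while
$\lambda_1=k\beta\eps(1-f)^{k-1}$. Also $T-\frac12$ is $O(\sqrt{k\eps})$ in every
fixed $L^p$. Hence
\begin{equation}\label{eq:first}
f=\tfrac\eps2\big(1+O(\sqrt{k\eps})\big),\quad
e^{-\lambda_1}=\eps+\tfrac{\ln2}2k^2\eps^2+O(k\eps^2),\quad
h:=4q_2-1=O(k\eps).
\end{equation}
Next, $E[Y]=0$. The series in \eqref{eq:mom} for $\gamma=2,3,4$ gives, up to
errors $O(k\eps^2)$,
\[
E[Y^2]=\tfrac12\lambda_2+\tfrac14\lambda_2^2,\qquad
E[Y^3]=E[Y^4]=\tfrac34\lambda_2^2 .
\]
Expand $(1+Y)^t$ to fourth order, and use $E[(1+Y)^{t-1}W_0W_1]=1+O(k\eps)$.
Uniformly for complex $|t|\le2$, we get
\[
\ln E[z^t]=t\big(\ln2-\lambda_1-\tfrac12e^{-\lambda_1}\big)
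+\binom t2\Big(\frac{\lambda_2}2+\frac{\lambda_2^2}8\Big)+O(k\eps^2).
\]
By \eqref{eq:tame}, $1-E[(1-v)^t]=tq_1^k-\binom t2q_2^k+O(\eps^3)$. Therefore
$\Psi(t)=tV_1+\binom t2V_2+O(k\eps^2)$, where, by \eqref{eq:first},
\begin{align*}
V_1&=\ln2-\tfrac12e^{-\lambda_1}-\beta\eps(1-f)^{k-1}(1+(k-1)f)
=\ln2-\beta\eps-\tfrac\eps2-\tfrac{\ln2}8k^2\eps^2+O(k\eps^2),\\
V_2&=\tfrac18\lambda_2^2+\beta\eps^2(1+h)^{k-1}(1-(k-1)h)
=\eps\ln2+\tfrac{\ln^22}2k^2\eps^2+O(k\eps^2).
\end{align*}
By Cauchy's estimate, $0=\Psi'(s)=V_1+(s-\frac12)V_2+O(k\eps^2)$. Solve this for
$\beta$, and note that \eqref{eq:alpha} gives $\alpha=\beta-s\ln2+O(k\eps)$.
\end{Proof}

\begin{proposition}\label{prop:unique}
For each $s\in(0,1)$ there is at most one $s$-solution.
\end{proposition}

\begin{Proof}
Take two $s$-solutions, and write $\delta$ for the difference of a quantity
between them. Let $L=\sum_{j\ge1}|\delta\lambda_j|$ and
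$L_2=\sum_{j\ge2}|\delta\lambda_j|$. Interpolate linearly between the two
intensities $\Lambda$; estimate \eqref{eq:mom} holds along the way. The derivative
of $E[\phi(\Pi_0,\Pi_1)]$ along the interpolation is
$\sum_{j\ge1}\delta\lambda_jE[a_j]$, where $a_j$ is the $j$-th Taylor coefficient
of
\[
u\mapsto\phi((1-u)\Pi_0,\Pi_1)+\phi(\Pi_0,(1-u)\Pi_1).
\]
For complex $|u|<1$, either substitution gives
$\min(\Pi_0,\Pi_1)\le\operatorname{Re}z\le|z|\le2(\Pi_0+\Pi_1)$ and $|T|\le1$.
Put $Z=2^kz$. By Cauchy's estimate and \eqref{eq:mom}, $E|a_j|=O(1)$ when $\phi$
is $Z^sT^l$ or $Z^s\ln Z$, uniformly in $j$ and $l\ge0$. Likewise
$E|a_j|=O(\eps)$ when $\phi=Z^s\Pi_0\Pi_1/z$. So \eqref{eq:SP} and \eqref{eq:f}
give
\[
\sup_l|\delta q_l|=O(L),\qquad|\delta q_1|=O(\eps L).
\]
Since $\lambda_j=\frac{k\beta}2q_j^{k-1}$, it follows from \eqref{eq:tame} that
\[
\delta\lambda_1=\tfrac k2q_1^{k-1}\delta\beta+O(k^2\eps L),\qquad
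L_2=O(k\eps^2|\delta\beta|+k^2\eps L).
\]
Hence $L=O(k\eps|\delta\beta|)$ and $L_2=O(k^3\eps^2|\delta\beta|)$.

If $\phi$ is a function of $Z$, then $a_1=-Z\phi'(Z)(1-\Pi_0\Pi_1/z)$. So the
first term of $\Sigma$ changes by $-\delta\lambda_1+O(\eps L+L_2)$. The power
series of $-(1-v)^s\ln(1-v)$ starts with $v$, and its coefficients are at most
$2$ in absolute value. So the second term changes by
$(k-1)q_1^k\,\delta\beta+O(k^3\eps^2|\delta\beta|)$. Altogether
\[
0=\delta\Sigma=q_1^{k-1}\big((k-1)q_1-\tfrac k2\big)\delta\beta
+O(k^3\eps^2|\delta\beta|)=-(1+o(1))\,\eps\,\delta\beta .
\]
Thus $\delta\beta=0$. Then $L=0$, and the two laws $\nu$ have the same moments.
\end{Proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

For large $k$ we have $\asat>2^k\ln2-2$. For $\alpha\ge2^k\ln2-2$, the first limit
in the theorem is contained in Theorem~\ref{thm:twenty}. For smaller $\alpha$ set
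$s(\alpha)=0$. The first limit holds there too, because below $\asat$ the
conditioning is negligible and removing clauses cannot decrease the diameter.

By Propositions~\ref{prop:product} and~\ref{prop:unique}, a value
$s(\alpha)\in(0,1)$ determines $(\beta,\nu)$, and so it determines $\alpha$ by
\eqref{eq:alpha}. Thus the continuous function $s$ takes each value in $(0,1)$
exactly once. It vanishes exactly up to $\asat$ and is eventually $1$. Hence it
increases strictly on an interval $[\asat,\alpha_1]$ and equals $1$ afterwards.
Proposition~\ref{prop:expand}, with $s\to0$ and $s\to1$, gives the formula for
$\alpha_1-\asat$ and the linear approximation to $s$.

\medskip

It remains to find the diameter when $N=1$. Let $\alpha>\asat$, $f=1-2b$ and
$\lambda_0=k\alpha/(2^k-1)$. We claim that
\begin{equation}\label{eq:ffinal}
f=(\tfrac12+o(1))e^{-\lambda_0}.
\end{equation}
For $s<1$ this is Proposition~\ref{prop:expand}. For $s=1$ the limit $K$ is a
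single subcube with independent coordinates. The cavity equation then reads
$f=1/(2e^{\lambda_1}-1)$, where
$\lambda_1=\frac{k\alpha}2b^{k-1}/(1-b^k)=\lambda_0(1-O(kf))$. Since $f\le8\eps$,
we get $f\le e^{-\lambda_0/2}$. As $\lambda_0\ge0.69k$, this gives
$\lambda_1=\lambda_0+o(1)$, and \eqref{eq:ffinal} follows.

Call a clause of $F$ \emph{active} if none of its literals is true in all
solutions, and let $M$ be the number of active clauses. On the event $N=1$, $x(F)$
tends to $b$ in probability, so $(f+o_n(1))n$ variables are not constant on the
solutions. Those among them that lie in no active clause can be flipped
simultaneously in any solution. Therefore
\begin{equation}\label{eq:sandwich}
(f-o_n(1))n-kM\le\rmax(F)\le(f+o_n(1))n .
\end{equation}

For fixed $j$, the moment $E[(M/m)^j;N=1]$ is within $o_n(1)$ of the probability
that $N=1$ and the last $j$ clauses are active. By \eqref{eq:muac}, along a
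subsequence this tends to $\theta_k^{-j}$ times the average over $\xi$ of the
probability of the following event. Exactly one piece of $K$ meets $j$ given
$k$-clauses, and in each of these clauses that piece has no $1$ and at least two
$*$'s.

If $s=1$, this probability is at most $\big(\binom k2f^2(1-b)^{k-2}\big)^j$.
Suppose that $s<1$. Given that exactly one piece survives, it is a sample from
the product measure $G$ conditioned to meet the clauses. The marginals of $G$ are
conditionally independent, with means $(b,b,f)$. For each clause, choose the two
$*$'s and let $u$ be the product of the $\eta_i$ over the other $k-2$ coordinates.
The conditioning costs a factor of at most $1/(1-u)$. So the probability is at
most
\[
\Big(\binom k2f^2\Big((1-b)^{k-2}+E\frac u{1-u}\Big)\Big)^j .
\]
By \eqref{eq:tame}, in both cases
$\limsup_nE[(M/m)^j;N=1]\le(Ck^2\eps f^2)^j$ for an absolute constant $C$. Since
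$j$ is arbitrary, Markov's inequality shows that whp either $N>1$ or
$M\le2Ck^2\eps f^2m$. In the latter case $kM=O(k^2\lambda_0f)\,fn=o(1)\,fn$, by
\eqref{eq:ffinal}. Together with \eqref{eq:ffinal} and \eqref{eq:sandwich}, this
proves the second limit in the theorem.\hfill$\blacksquare$

\begin{thebibliography}{99}

\bibitem{ACO}
D.~Achlioptas and A.~Coja-Oghlan.
\newblock Algorithmic barriers from phase transitions.
\newblock In {\em Proc. 49th IEEE Symp. on Found. of Comp. Science}, 2008.

\bibitem{ART}
D.~Achlioptas and F.~Ricci-Tersenghi.
\newblock On the solution-space geometry of random constraint satisfaction
problems.
\newblock In {\em Proc. 38th ACM Symp. on Theory of Computing}, 2006.

\bibitem{AV}
D.~Achlioptas and F.~Vorobyev.
\newblock The random $k$-SAT threshold.
\newblock arXiv:2612.21251, 2026.

\bibitem{AC}
M.~Aizenman and P.~Contucci.
\newblock On the stability of the quenched state in mean-field spin-glass models.
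\newblock {\em J. Stat. Phys.}, 92, 1998.

\bibitem{ASS}
M.~Aizenman, R.~Sims, and S.~Starr.
\newblock Extended variational principle for the Sherrington--Kirkpatrick
spin-glass model.
\newblock {\em Phys. Rev. B}, 68, 2003.

\bibitem{AMZ}
F.~Altarelli, R.~Monasson, and F.~Zamponi.
\newblock Can rare SAT formulas be easily recognized? On the efficiency of
message passing algorithms for $K$-SAT at large clause-to-variable ratios.
\newblock arXiv:cs/0609101, 2006.

\bibitem{BGT}
M.~Bayati, D.~Gamarnik, and P.~Tetali.
\newblock Combinatorial approach to the interpolation method and scaling limits
in sparse random graphs.
\newblock {\em Ann. Probab.}, 41, 2013.

\bibitem{Carenini}
G.~Carenini.
\newblock {\em Electronic Colloquium on Computational Complexity}, Report 229,
2026.

\bibitem{CKV}
A.~Coja-Oghlan, M.~Krivelevich, and D.~Vilenchik.
\newblock Why almost all satisfiable $k$-CNF formulas are easy.
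\newblock In {\em 13th Conference on Analysis of Algorithms}, 2007.

\bibitem{COP}
A.~Coja-Oghlan and K.~Panagiotou.
\newblock The asymptotic $k$-SAT threshold.
\newblock {\em Adv. Math.}, 288, 2016.

\bibitem{DSS}
J.~Ding, A.~Sly, and N.~Sun.
\newblock Proof of the satisfiability conjecture for large $k$.
\newblock {\em Ann. of Math.}, 196, 2022.

\bibitem{FFV}
U.~Feige, A.~D. Flaxman, and D.~Vilenchik.
\newblock On the diameter of the set of satisfying assignments in random
satisfiable $k$-CNF formulas.
\newblock arXiv:0902.2012, 2009.

\bibitem{FL}
S.~Franz and M.~Leone.
\newblock Replica bounds for optimization problems and diluted spin systems.
\newblock {\em J. Stat. Phys.}, 111, 2003.

\bibitem{HLY}
K.~He, Z.~Li, and K.~Yang.
\newblock Condensation and counting in random $k$-SAT.
\newblock arXiv:2612.43793.

\bibitem{MMZ}
S.~Mertens, M.~M\'ezard, and R.~Zecchina.
\newblock Threshold values of random $K$-SAT from the cavity method.
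\newblock {\em Random Structures and Algorithms}, 28:340--373, 2006.

\bibitem{MMoZ}
M.~M\'ezard, T.~Mora, and R.~Zecchina.
\newblock Clustering of solutions in the random satisfiability problem.
\newblock {\em Phys. Rev. Lett.}, 94:197205, 2005.

\bibitem{Pan13}
D.~Panchenko.
\newblock Spin glass models from the point of view of spin distributions.
\newblock {\em Ann. Probab.}, 41, 2013.

\bibitem{Pan26}
D.~Panchenko.
\newblock The satisfiability threshold for random $K$-SAT and the
zero-temperature M\'ezard--Parisi formula.
\newblock arXiv:2611.35973, 2026.

\bibitem{PT}
D.~Panchenko and M.~Talagrand.
\newblock Bounds for diluted mean-fields spin glass models.
\newblock {\em Probab. Theory Related Fields}, 130, 2004.

\bibitem{Rivoire}
O.~Rivoire.
\newblock The cavity method for large deviations.
\newblock arXiv:cond-mat/0506164, 2005.

\bibitem{RA}
A.~Ruzmaikina and M.~Aizenman.
\newblock Characterization of invariant measures at the leading edge for
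competing particle systems.
\newblock {\em Ann. Probab.}, 33, 2005.

\bibitem{Sibuya}
M.~Sibuya.
\newblock Generalized hypergeometric, digamma and trigamma distributions.
\newblock {\em Ann. Inst. Statist. Math.}, 31, 1979.

\bibitem{Tal}
M.~Talagrand.
\newblock The high temperature case for the random $K$-sat problem.
\newblock {\em Probab. Theory Related Fields}, 119, 2001.

\end{thebibliography}
\end{document}
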